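\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\tv}{\textsc{tv}}
\newcommand{\tmix}{t_{\textsc{mix}}}

\begin{document}

\title[Ising dynamics from a random ground state]{Low-temperature Ising dynamics from a random ground state: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Below the critical temperature, Ising Glauber dynamics on an $N$-vertex torus mixes very slowly from its worst initialization. Gheissari and Sinclair proved that when a fair coin chooses between the all-plus and all-minus initializations, the mixing time drops to $N^{1+o(1)}$ in dimension $d=2$ and to a quasi-polynomial in dimensions $d\ge3$.

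We give a short proof of this theorem for all $d\ge 2$ and all temperatures below the critical one. The main idea is to read the phase of a configuration from the conditional expectation of a single spin. A lower bound on the two-point function then shows both that the dynamics almost conserves the phase and that the phase predicts each spin almost optimally. This replaces the coarse-graining, random-cluster couplings, large deviation estimate and restricted dynamics of the original argument.
\end{abstract}

\maketitle

\section{Introduction}

At low temperatures the Ising model has two phases, and local Markov chains take a very long time to pass from one to the other. The phases have equal weight, so one may try to avoid the passage by choosing the phase with a coin toss and starting the chain in the corresponding ground state. Gheissari and Sinclair~\cite{GS} showed that on the lattice this works at every temperature below the critical one. This paper gives a simpler proof of their result.

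The \emph{Ising model} at inverse temperature $\beta>0$ on a finite graph $(V,E)$ is the distribution
\begin{equation}\label{eq:gibbs}
\pi(\sigma)\propto\exp\Big(\frac\beta2\sum_{\{u,v\}\in E}\sigma_u\sigma_v\Big),\qquad \sigma\in\{\pm1\}^V .
\end{equation}
We reserve the plain symbol $\pi$ for the model on the torus $\T=(\Z/n\Z)^d$, which has $N=n^d$ vertices, and write $\beta_c(d)$ for the critical point of $\Z^d$. One step of the \emph{Glauber dynamics} picks a uniform vertex and resamples its spin from $\pi$ given all the other spins. Let $P$ be its transition matrix, let $\nu^\pm$ put mass $\frac12$ on each of the two constant configurations, and set
\[
\tmix^\pm(\varepsilon)=\min\{t:\|\nu^\pm P^t-\pi\|_\tv\le\varepsilon\}.
\]
For $\beta>\beta_c(d)$, the worst-case mixing time is exponential in $n^{d-1}$~\cite{Pis,Bod}. The main theorem of~\cite{GS} says that $\nu^\pm$ does far better.

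\begin{theorem}[Gheissari--Sinclair]\label{thm:main}
Let $d\ge2$, $\beta>\beta_c(d)$ and $a>0$ be fixed. Then $\tmix^\pm(N^{-a})$, and in particular $\tmix^\pm(1/4)$, is at most
\begin{itemize}
\item $N\exp(O((\log\log N)^2))=N^{1+o(1)}$ if $d=2$;
\item $\exp(O(\log^{d-1}N))\le N^{O(\log^{d-1}N)}$ if $d\ge3$.
\end{itemize}
\end{theorem}

\subsection{Proof approach}
Let $m_r$ be the expected spin at the center of a box of radius $r$ with plus boundary condition, and let $m_*=\lim_r m_r$ be the spontaneous magnetization. By the Markov property, two spins at distance at least $2r$ have correlation at most $m_r^2$. We measure how close the torus comes to this ceiling by
\begin{equation}\label{eq:delta}
\delta=1-\frac{1}{m_\ell^{2}}\min_{u,v\in\T}\pi[\sigma_u\sigma_v],\qquad\text{where }\ell=\lfloor n/8\rfloor .
\end{equation}
When $\delta$ is exponentially small in $n$, we say that long-range order is \emph{saturated}.

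The proof has two stages. The first bounds the distance to equilibrium in terms of $\delta$ and one spin of the chain $X_t^+$ started from all plus.

\begin{theorem}\label{thm:reduction}
For all $\beta>0$, $n\ge8$ and integers $t\ge0$,
\[
\|\nu^\pm P^t-\pi\|_\tv\le\frac N2\Big(\E[X_t^+(0)]-m_\ell+(4t+2)\delta\Big).
\]
\end{theorem}

To prove it, we let $F_v\in[-1,1]$ be the conditional expectation of $\sigma_v/m_\ell$ given the spins at distance at least $\ell$ from $v$. When $\delta$ is small, the $F_v$ are all nearly the same function, and this function serves as the phase. Since $F_v$ does not depend on $\sigma_v$, no update can change the phase by much. A stationary chain can then be coupled with the chain started from the ground state of its phase.

The second stage establishes saturation.

\begin{theorem}\label{thm:saturation}
Let $d\ge2$ and $\beta>\beta_c(d)$. There is a constant $C$ such that for all $r\ge1$, all $n\ge 8$ and all $u,v\in\T$,
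\[
m_r\le m_*+Ce^{-r/C}\qquad\text{and}\qquad\pi[\sigma_u\sigma_v]\ge m_*^2-Ce^{-n/C}.
\]
\end{theorem}

Beyond textbook facts we quote two results, both of which are also black boxes in~\cite{GS}. One is the spectral gap bound for a box with plus boundary condition (Theorem~\ref{thm:gap}). The other is the random-cluster mixing theorem of Duminil-Copin, Goswami and Raoufi~\cite{DGR}, of which we need only the case of a single edge (Theorem~\ref{thm:edge}). That statement concerns a local observable that cannot distinguish the two phases. Passing from it to the phases on the torus is the main work in~\cite{GS}, and it is the step that we simplify.

\subsection{Related work}
In~\cite{GS}, the phase is the sign of the total magnetization. A surface-order large deviation bound~\cite{Pis,Bod} shows that this sign rarely changes, which allows a comparison with a restricted dynamics. The measure conditioned on the sign is then shown to satisfy ``weak spatial mixing within a phase''. This requires a coarse-graining, a coupling of random-cluster measures across separating surfaces, and a matching of their giant components. None of these steps appears below, although coarse-graining is used inside~\cite{DGR}. We do not revisit the other results of~\cite{GS}, such as those on random regular graphs.

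We keep from~\cite[Section~3]{GS} the use of the monotone coupling to reduce to one spin in a plus box of logarithmic size. That technique goes back to Martinelli and Olivieri~\cite{MO}, and was used at low temperatures in~\cite{MT,LMST}. The tool behind Theorem~\ref{thm:saturation} is an inequality of Ginibre~\cite{Gin} and Lebowitz~\cite{Leb}. Lebowitz used it to pass from nearest-neighbor correlations to all even correlations, and Lemma~\ref{lem:free} is a quantitative form of his argument. Summing the inequality along a line, as in Lemma~\ref{lem:plus}, is an idea of Lebowitz and Pfister~\cite{LP}. Our contribution is Theorem~\ref{thm:reduction}, which makes these one- and two-point estimates sufficient.

Mixing within a phase on the complete graph was proved in~\cite{LLP}. More recent work treats biased initializations on $\Z^2$~\cite{GSly} and the whole low-temperature regime on random regular graphs~\cite{GaSt}. A simpler proof of the theorem of~\cite{DGR} is given in~\cite{GPPS}. Ganguly and Gheissari~\cite{GG} have proved polynomial mixing for planar boxes with plus boundary condition. Inserted into our proof or that of~\cite{GS}, their bound improves the case $d=2$ of Theorem~\ref{thm:main} to $N(\log N)^{O(1)}$.

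\medskip\noindent
\textbf{Outline of paper.}
Section~\ref{sec:prelim} fixes notation and states the quoted results. Section~\ref{sec:mixing} proves Theorem~\ref{thm:reduction} and deduces Theorem~\ref{thm:main}. Section~\ref{sec:saturation} proves Theorem~\ref{thm:saturation}.

\section{Preliminaries and notation}\label{sec:prelim}

We write $\mu[f]$ for the expectation of $f$ under $\mu$. The constant $C$ depends only on $d$ and $\beta$, and may change between occurrences.

\subsection{Underlying geometry}
Distances are measured in $\ell_\infty$, and $e_1$ is the first unit vector. Let $\Lambda_r=\{-r,\dots,r\}^d$, with nearest-neighbor edges. When $2r+1\le n$, we also regard $\Lambda_r$ and its translates as subgraphs of $\T$.

\subsection{The Ising model}
Let $\pi_r^0$ be the measure~\eqref{eq:gibbs} on $\Lambda_r$, and let $\pi_r^+$ be the same measure with the spins of $\Lambda_r\setminus\Lambda_{r-1}$ \emph{pinned}, that is, conditioned to equal $+1$. Thus $m_r=\pi_r^+[\sigma_0]$. The following facts are in~\cite[Chapter~3]{FV}. The expectation of a spin is increasing in the boundary condition. The measures $\pi_r^+$ converge to a translation-invariant measure $\pi_\infty^+$ on $\{\pm1\}^{\Z^d}$, and $m_r$ decreases to $m_*=\pi_\infty^+[\sigma_0]$, which is positive for $\beta>\beta_c(d)$.

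Write $\sigma_A=\prod_{v\in A}\sigma_v$. A \emph{ferromagnet} is a measure on finitely many spins proportional to $\exp(\sum_AJ_A\sigma_A)$, with all $J_A\ge0$. Every ferromagnet $\mu$ satisfies \emph{Griffiths' inequalities}
\[
\mu[\sigma_A]\ge0,\qquad\mu[\sigma_A\sigma_B]\ge\mu[\sigma_A]\,\mu[\sigma_B].
\]
Hence $\mu[\sigma_A]$ can only increase when an edge is added or a spin is pinned (the limit $J_{\{v\}}\to\infty$).

\begin{theorem}[\cite{DGR}]\label{thm:edge}
Let $d\ge2$ and $\beta>\beta_c(d)$. For all $r\ge1$,
\[
\eta_r:=\pi_r^+[\sigma_0\sigma_{e_1}]-\pi_r^0[\sigma_0\sigma_{e_1}]\le Ce^{-r/C}.
\]
\end{theorem}

This is usually stated for the wired and free random-cluster measures $\phi_r^1,\phi_r^0$ on $\Lambda_r$, with $q=2$ and $p=1-e^{-\beta}$, as in~\cite[Section~4.1]{GS}. For the edge $e=\{0,e_1\}$, the Edwards--Sokal coupling~\cite[Section~1.4]{Gri} gives $\phi_r^1(e\text{ open})-\phi_r^0(e\text{ open})=p\,\eta_r/2$.\footnote{For $d\ge3$, \cite[Corollary~1.4]{DGR} states that the infinite-volume measure satisfies $|\phi(A\mid B)-\phi(A)|\le e^{-k/C}\phi(A)$ whenever $A$ depends on the edges of $\Lambda_k$ and $B$ on the edges not in $\Lambda_{2k}$. Take $k=\lfloor r/2\rfloor$ and $A=\{e\text{ open}\}$, and let $B$ be the event that the edges of $\Lambda_{r+1}$ not in $\Lambda_r$ are all open, or all closed. For $d=2$, planar duality turns the difference into the corresponding one for the subcritical dual model. That difference is at most the wired probability that an endpoint of the dual edge is connected to the boundary, which is exponentially small in $r$ by~\cite[Theorem~1.2]{DRT}.}

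\subsection{Markov chains and monotonicity}
An \emph{update} is a pair $(w,U)$ of a uniform vertex $w\in\T$ and an independent uniform $U\in[0,1]$. It sets the spin at $w$ to $+1$ if $U$ is at most the conditional probability of $+1$ given the neighboring spins, and to $-1$ otherwise. In the \emph{grand coupling}, all chains use the same i.i.d.\ sequence of updates. This preserves the coordinatewise order. In particular, every copy $Y_t$ of the dynamics satisfies $X_t^-\le Y_t\le X_t^+$, where $X_t^-$ and $X_t^+$ start from all minus and all plus.

Let $Q_v$ denote conditional expectation under $\pi_r^+$ given all spins except $\sigma_v$. Let $\lambda_r$ be the spectral gap of $\mathcal L_r=\sum_{v\in\Lambda_{r-1}}(Q_v-I)$, the generator of the continuous-time Glauber dynamics on a box of side $2r-1$ with plus boundary condition.

\begin{theorem}[\cite{Mar,LMST}]\label{thm:gap}
For all $d\ge2$ and $\beta>0$, we have $1/\lambda_r\le\exp(Cr^{d-1})$. If $d=2$, $\beta>\beta_c(2)$ and $r\ge2$ is a power of two, then $1/\lambda_r\le\exp(C\log^2r)$.
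\end{theorem}

The first bound is the standard canonical paths estimate~\cite[Section~3]{Mar}. The second is~\cite[Corollary~2]{LMST}, since the mixing time bounds the inverse gap.

\section{Mixing from random initializations given saturation}\label{sec:mixing}

\subsection{An almost conserved phase}
Let $\ell$ and $\delta$ be as in~\eqref{eq:delta}. For $v\in\T$, define
\[
F_v(\sigma)=\frac1{m_\ell}\,\pi\big[\sigma_v\,\big|\,\sigma_w:w\notin v+\Lambda_{\ell-1}\big],\qquad\text{and let }F=F_0 .
\]
By the Markov property, $F_v$ depends only on the spins at distance exactly $\ell$ from $v$. Monotonicity in the boundary condition and spin-flip symmetry give $|F_v|\le1$ and $\pi[F_v]=0$.

\begin{lemma}\label{lem:phase}
Let $(Y_t)$ be the Glauber dynamics with $Y_0\sim\pi$. For all $v\in\T$ and $t\ge0$,
\[
\E[F(Y_0)\,Y_t(v)]\ge m_\ell-(4t+2)\delta .
\]
\end{lemma}

\begin{proof}
Call two vertices \emph{far} if their distance is at least $2\ell$. If $u$ and $v$ are far, then $F_v$ depends only on spins outside $u+\Lambda_{\ell-1}$, and $u\notin v+\Lambda_{\ell-1}$. Using the tower property twice,
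\[
\pi[F_uF_v]=m_\ell^{-1}\pi[\sigma_uF_v]=m_\ell^{-2}\pi[\sigma_u\sigma_v]\ge1-\delta .
\]
Since $|x-y|\le1-xy$ for $x,y\in[-1,1]$, it follows that $\pi[|F_u-F_v|]\le\delta$ for every far pair.

Given any $v$, there is a vertex $u$ far from both $0$ and $v$: it suffices that the first coordinate of $u$ avoid at most $2(4\ell-1)<n$ values. Comparing with $F_u$, we get
\begin{equation}\label{eq:phase}
\pi[|F-F_v|]\le2\delta
\qquad\text{and}\qquad
\pi[F\sigma_v]\ge\pi[F_u\sigma_v]-\delta=\frac{\pi[\sigma_u\sigma_v]}{m_\ell}-\delta\ge m_\ell-2\delta .
\end{equation}

Now condition on step $s$ updating the vertex $w$. Both $Y_{s-1}$ and $Y_s$ still have law $\pi$, and $F_w(Y_{s-1})=F_w(Y_s)$ because $F_w$ does not depend on $\sigma_w$. The first bound in~\eqref{eq:phase} therefore gives $\E|F(Y_s)-F(Y_{s-1})|\le4\delta$. Summing over $s\le t$,
\[
\E[F(Y_0)Y_t(v)]\ge\E[F(Y_t)Y_t(v)]-4t\delta=\pi[F\sigma_v]-4t\delta,
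\]
and the second bound in~\eqref{eq:phase} finishes the proof.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:reduction}}}]
Draw $Y_0\sim\pi$, and then a sign $S\in\{\pm1\}$ with $\E[S\mid Y_0]=F(Y_0)$. Run $X^-$, $Y$ and $X^+$ in the grand coupling, with updates independent of $(Y_0,S)$. The sign $S$ is fair and independent of $(X^-,X^+)$. Hence $X_t^S$ has law $\nu^\pm P^t$, and by symmetry $\E[SX_t^S(v)]=\E[X_t^+(0)]$ for every $v$. Also $\E[SY_t(v)]=\E[F(Y_0)Y_t(v)]$, because $Y_t$ is a function of $Y_0$ and the updates.

Since $X_t^-\le Y_t\le X_t^+$, the quantity $S\,(X_t^S(v)-Y_t(v))$ equals $2$ if the two spins differ and $0$ otherwise. By Lemma~\ref{lem:phase},
\[
2\,\mathbb P\big(X_t^S(v)\ne Y_t(v)\big)=\E[X_t^+(0)]-\E[F(Y_0)Y_t(v)]\le\E[X_t^+(0)]-m_\ell+(4t+2)\delta .
\]
As $Y_t\sim\pi$, a union bound over $v$ proves the theorem.
\end{proof}

\subsection{Single-site relaxation and the mixing time bounds}
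It remains to bound $\E[X_t^+(0)]$ from above, which we do by the usual comparison with a plus box.

\begin{lemma}\label{lem:local}
If $2r+1\le n$, then $\E[X_t^+(0)]\le m_r+\exp\big((2r)^d-\lambda_rt/N\big)$.
\end{lemma}

\begin{proof}
Let $Z_t$ start from all plus and ignore the updates outside $\Lambda_{r-1}$. By induction, $X_t^+\le Z_t$. The transition matrix of $Z_t$ is $R=I+\mathcal L_r/N$. It is an average of orthogonal projections in $L^2(\pi_r^+)$, so its spectrum on mean-zero functions lies in $[0,1-\lambda_r/N]$. For $g(\sigma)=\sigma_0-m_r$ this gives $\|R^tg\|_2\le e^{-\lambda_rt/N}$. The all-plus configuration is the most likely one under $\pi_r^+$, so its mass is at least $2^{-(2r)^d}$. Therefore
\[
\E[Z_t(0)]-m_r=(R^tg)(+)\le2^{(2r)^d/2}\,\|R^tg\|_2\le\exp\big((2r)^d-\lambda_rt/N\big).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:saturation}}}]
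Since $m_\ell\ge m_*>0$, Theorem~\ref{thm:saturation} gives $\delta\le Ce^{-n/C}$ and $m_r-m_\ell\le Ce^{-r/C}$. Let $r$ be the least power of two exceeding $K\log N$, for a constant $K$, and let $t=\lceil2(2r)^dN/\lambda_r\rceil$. By Theorem~\ref{thm:gap}, $t$ is at most $N\exp(O((\log\log N)^2))$ if $d=2$, and at most $\exp(O(\log^{d-1}N))$ if $d\ge3$. For large $n$, Theorem~\ref{thm:reduction} and Lemma~\ref{lem:local} yield
\[
\|\nu^\pm P^t-\pi\|_\tv\le CNe^{-r/C}+CNt\,e^{-n/C}.
\]
The first term is $o(N^{-a})$ once $K=K(d,\beta,a)$ is large enough. So is the second, because $\log t=o(n)$.
\end{proof}

\section{Saturation for the low-temperature Ising model}\label{sec:saturation}

In this section $\beta>\beta_c(d)$. We prove Theorem~\ref{thm:saturation} by summing the estimate of Theorem~\ref{thm:edge} along paths.

\subsection{The Ginibre--Lebowitz inequality}
We include the short proof of this classical inequality.

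\begin{lemma}[\cite{Gin,Leb}]\label{lem:ginibre}
Let $\mu$ and $\mu'$ be ferromagnets on the same vertex set, with couplings $J_A\le J'_A$ for all $A$. Let $f$ be a product of spins, possibly empty. For all vertices $x,y$,
\begin{equation}\label{eq:ginibre}
\big|\mu[f\sigma_x]\,\mu'[f\sigma_y]-\mu[f\sigma_y]\,\mu'[f\sigma_x]\big|\le\mu'[\sigma_x\sigma_y]-\mu[\sigma_x\sigma_y].
\end{equation}
\end{lemma}

\begin{proof}
Take independent $\sigma\sim\mu$ and $\sigma'\sim\mu'$, and put $\tau_v=\sigma_v\sigma'_v$. Given $\tau$, the law of $\sigma'$ is a ferromagnet with couplings $J'_A+\tau_AJ_A\ge0$, so $\E[\sigma'_x\sigma'_y\mid\tau]\ge0$. Multiplying by $(1-\tau_x\tau_y)(1\pm f(\tau)\tau_x)\ge0$ and averaging gives
\[
\E\big[(\sigma'_x\sigma'_y-\sigma_x\sigma_y)\big(1\pm f(\sigma)\sigma_x\,f(\sigma')\sigma'_x\big)\big]\ge0 .
\]
Expanding the product, with both choices of sign, gives~\eqref{eq:ginibre}.
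\end{proof}

In our applications $x$ and $y$ are neighbors, $\mu$ is one of $\pi_r^0$ and $\pi_\infty^+$, and $\mu'$ is obtained from $\mu$ by pinning spins. The inequality extends to these cases by taking limits. Suppose that $x+\Lambda_j$ lies in the domain and that $x+\Lambda_{j-1}$ contains no pinned spin. By Griffiths' inequalities, both $\mu[\sigma_x\sigma_y]$ and $\mu'[\sigma_x\sigma_y]$ then lie between $\pi_j^0[\sigma_0\sigma_{e_1}]$ and $\pi_j^+[\sigma_0\sigma_{e_1}]$, so
\begin{equation}\label{eq:step}
\big|\mu[f\sigma_x]\,\mu'[f\sigma_y]-\mu[f\sigma_y]\,\mu'[f\sigma_x]\big|\le\eta_j\le Ce^{-j/C}.
\end{equation}

\subsection{Two bounds on the two-point function}

\begin{lemma}\label{lem:free}
For all $k\ge1$ and $u,v\in\Lambda_{2k}$, we have $\pi_{3k}^0[\sigma_u\sigma_v]\ge m_*\,\pi_{3k}^+[\sigma_u]-Ce^{-k/C}$.
\end{lemma}

\begin{proof}
Take $\mu=\pi_{3k}^0$, $\mu'=\pi_{3k}^+$ and $f=\sigma_u$. By Griffiths' inequalities, for every $x\in\Lambda_{2k}$,
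\begin{equation}\label{eq:denominator}
\mu'[\sigma_u\sigma_x]\ge\mu'[\sigma_u]\,\mu'[\sigma_x]\ge m_*\,\mu'[\sigma_u]\ge m_*^2 .
\end{equation}
So by~\eqref{eq:step} with $j=k$, the ratio $\rho(x)=\mu[\sigma_u\sigma_x]/\mu'[\sigma_u\sigma_x]$ changes by at most $\eta_k/m_*^4$ across each edge of $\Lambda_{2k}$. Now $\rho(u)=1$, and $u$ is joined to $v$ by at most $4dk$ such edges. Hence $\rho(v)\ge1-Ce^{-k/C}$, and the lemma follows from~\eqref{eq:denominator} at $x=v$.
\end{proof}

The next bound is a special case of the decay of truncated correlations~\cite[Theorem~1.1]{DGR}. We derive it from~\eqref{eq:step} so as to need no further input.

\begin{lemma}\label{lem:plus}
For all $k\ge1$, we have $\pi_\infty^+[\sigma_0\sigma_{ke_1}]\le m_*^2+Ce^{-k/C}$.
\end{lemma}

\begin{proof}
Take $\mu=\pi_\infty^+$, $\mu'=\mu(\,\cdot\mid\sigma_0=+1)$ and $f=1$, and set $h_j=\mu'[\sigma_{je_1}]$. With $x=je_1$ and $y=(j+1)e_1$, the bound~\eqref{eq:step} reads $m_*|h_{j+1}-h_j|\le\eta_j$. Moreover $h_j\le m_j$ by Griffiths' inequalities, and $m_j\to m_*$. Summing over $j\ge k$ gives $h_k\le m_*+Ce^{-k/C}$. The lemma follows because $\mu[\sigma_0\sigma_{ke_1}]=(1+m_*)h_k-m_*$.
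\end{proof}

\subsection{Proof of saturation}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:saturation}}}]
Lemma~\ref{lem:free}, Griffiths' inequalities and Lemma~\ref{lem:plus} give, in turn,
\[
m_*m_{3k}-Ce^{-k/C}\le\pi_{3k}^0[\sigma_0\sigma_{ke_1}]\le\pi_\infty^+[\sigma_0\sigma_{ke_1}]\le m_*^2+Ce^{-k/C}.
\]
Since $m_r$ is non-increasing, this proves the first bound.

For the second we may assume that $n$ is large. Let $k=\lfloor n/7\rfloor$, so that $6k+1\le n\le8k$. Then $\Lambda_{3k}$ is a subgraph of $\T$, and any two vertices $u,v\in\T$ lie in $\Lambda_{2k}$ after a common translation. By Griffiths' inequalities and Lemma~\ref{lem:free},
\[
\pi[\sigma_u\sigma_v]\ge\pi_{3k}^0[\sigma_u\sigma_v]\ge m_*^2-Ce^{-n/C}.\qedhere
\]
\end{proof}

\end{document}
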